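\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Part}[2]{\par\smallskip\noindent\textbf{Part #1:} #2.\par}

\title[Wave equations with the inverse-square potential]
{A short proof of long-time existence for semilinear wave equations with the inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Dai, Fang and Wang on the lifespan of small radial solutions to semilinear wave equations with the inverse-square potential, under the same hypotheses. The fundamental solution is never computed. When the effective dimension lies between $2$ and $3$, we recover the solution from a function on the time axis, and one weight covers every regime of the lifespan. When the effective dimension is at least $3$, one weighted estimate reduces the problem to a scalar Volterra inequality. At the borderline power, the argument also improves the logarithmic factor in the lifespan.
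\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:U}
\begin{cases}
\partial_t^2U-\Delta U+Vr^{-2}U=|U|^p,\qquad r=|x|,\ (t,x)\in\R_+\times\R^n,\\
U(0,x)=\varepsilon U_0(r),\quad \partial_tU(0,x)=\varepsilon U_1(r),
\end{cases}
\end{equation}
with $n\ge2$, $p>1$, $V\ge-(n-2)^2/4$ and $\R_+=(0,\infty)$. The question is how long a solution exists when $\varepsilon>0$ is small.

For $V=0$ this is the subject of the \emph{Strauss} conjecture; see \cite{John,LS,GLS} and the references there. The threshold for global existence is the positive root $p_S$ of
\[
h_S:=(n-1)p^2-(n+1)p-2 .
\]
For $V\neq0$, global solutions in certain ranges of $p$ and $V$ were obtained from \emph{Strichartz} estimates in \cite{PST,BPST,MZZ}. The potential acts on radial functions as a change of dimension. Indeed, with
\[
A:=2+\sqrt{(n-2)^2+4V},\qquad u:=r^{\frac{n-A}2}U,\qquad \Delta_A:=\partial_r^2+\frac{A-1}r\partial_r,
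\]
the equation becomes
\begin{equation}\label{eq:u}
\partial_t^2u-\Delta_Au=r^{-\gamma}|u|^p,\qquad \gamma:=\frac{(n-A)(p-1)}2 .
\end{equation}
Dai, Kubo and Sobajima \cite{DKS} proved blow-up for $p\le\max(p_S,p_F)$, where the \emph{Fujita} type exponent $p_F$ is the root of
\[
h_F:=\frac{n+A-2}2\,(p-1)-2 .
\]
Dai, Fang and Wang \cite{DFW} then proved the corresponding existence theorems, which determine the critical power. Later existence results for related three-dimensional problems, with a nonnegative potential or with critical damping, include \cite{GK,AMW}.

Our aim is to give a simpler proof of the two theorems of \cite{DFW}. We keep their notion of solution.

\begin{definition}\label{def:weak}
A function $U$ is a weak solution of \eqref{eq:U} on $[0,T)\times\R^n$ if
\begin{align*}
\int_0^T\!\!\int_{\R^n}|U|^p\Phi\dd x\dd t
={}&\int_0^T\!\!\int_{\R^n}U\,(\partial_t^2-\Delta+Vr^{-2})\Phi\dd x\dd t\\
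&-\varepsilon\int_{\R^n}\bigl(U_1\Phi(0,x)-U_0\partial_t\Phi(0,x)\bigr)\dd x
\end{align*}
whenever $\Phi=r^{\frac{A-n}2}\varphi$ with $\varphi\in C_0^\infty((-\infty,T)\times\R^n)$.
\end{definition}

The statements involve the exponents
\[
p_d:=\frac2{A-1},\quad p_m:=\frac{n+1}{n-1},\quad p_{conf}:=\frac{n+3}{n-1},\quad
p_M:=\begin{cases}\frac{n+1}{n-A},&n>A,\\ \infty,&n\le A.\end{cases}
\]
We write $L^p_r=L^p(\R_+,\mathrm{d}r)$, and we set
\[
a:=\frac{A-1}2,\qquad \beta:=\frac{(n-1)p-n-1}2 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{DFW}}]\label{th:1}
Let $2\le A\le3$ and $p_m<p<p_M$. Suppose that $U_0,U_1$ are supported in $[0,1)$ and that
\[
r^{\frac{n-A}2}\bigl(|U_0|+r|U_0'|+r|U_1|\bigr)\in L^\infty_r .
\]
There are $\varepsilon_0,c>0$ such that, for $0<\varepsilon<\varepsilon_0$, problem \eqref{eq:U} has a weak solution on $[0,T_*)\times\R^n$ with $r^{\frac{n-A}2}U$ locally bounded. The time $T_*$ is given by the following table, where $p_c=p_F$ in the first two rows and $p_c=p_S$ in the third.
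\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
 & p<p_c & p=p_c & p>p_c\\ \hline
p<p_d & c\,\varepsilon^{\frac{p-1}{h_F}} & \exp(c\,\varepsilon^{1-p}) & \infty\\
p=p_d & c\,\varepsilon^{\frac{p-1}{h_F}}|\ln\varepsilon|^{\frac1{h_F}} & \exp(c\,\varepsilon^{\frac{1-p}2}) & \infty\\
p>p_d & c\,\varepsilon^{\frac{2p(p-1)}{h_S}} & \exp(c\,\varepsilon^{p(1-p)}) & \infty
\end{array}
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{DFW}}]\label{th:2}
Let $A\ge3$ and $1<p<p_{conf}$, and put $W:=r^{\frac{n-1}2}|U_0|+r^{\frac{n+1}2}|U_1|$. In each of the following cases there are $\varepsilon_0,c>0$ such that, for $0<\varepsilon<\varepsilon_0$, problem \eqref{eq:U} has a weak solution with the stated property up to the time $T_*$ in the third row of \eqref{eq:table}.
\begin{enumerate}
\item[(i)] If $p\le p_m$ and $W\in L^p_r$ is supported in $[0,1)$, then
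\[(1+t)^{\frac\beta p}r^{\frac{n+1}{2p}}U\in L^\infty_tL^p_r([0,T_*]\times\R_+).\]
\item[(ii)] If $p_m\le p<p_S$, $W\in L^p_r$ and $r^{1/p}W\in L^\infty_r$, then
\[t^{\frac\beta p}r^{\frac{n+1}{2p}}U\in L^\infty_tL^p_r([0,T_*]\times\R_+).\]
\item[(iii)] If $p=p_S$, and the two conditions on $W$ in \textup{(ii)} hold for $p$ and also for some $\tilde p>p$, then
\[r^{\frac{n+1}{2p}}U\in L^{p^2}_tL^p_r([0,1]\times\R_+),\qquad t^{\frac1{p^2}}r^{\frac{n+1}{2p}}U\in L^\infty_tL^p_r([1,T_*]\times\R_+).\]
\item[(iv)] If $p>p_S$ and $W\in L^q_r$ with $q=\frac{2(p-1)}{n+3-(n-1)p}$, then
\[r^{\frac{n+1}{2p}}U\in L^{pq}_tL^p_r(\R_+^2),\qquad r^{\frac{n-1}2}U\in L^\infty_tL^q_r(\R_+^2).\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{DFW} the entries of \eqref{eq:table} are sorted into three lists by the sign of $(3-A)(A+n+2)-8$. This number is a positive multiple of both $h_F$ and $h_S$ evaluated at $p=p_d$. Its sign therefore says whether $p_d$ lies below, at or above both $p_F$ and $p_S$, and the table reduces to the corresponding list. As in the proofs in \cite{DFW}, the constants $c$ and $\varepsilon_0$ depend on a bound for the norms of $(U_0,U_1)$.
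\end{remark}

\begin{remark}\label{rem:log}
For $p=p_d<p_F$ our proof gives the longer time
\[
T_*=c\,\varepsilon^{\frac{p-1}{h_F}}|\ln\varepsilon|^{\frac{p-1}{p\,h_F}} .
\]
An improvement in this case was anticipated in \cite{DFW}. We do not claim that this one is sharp.
\end{remark}

The proof in \cite{DFW} starts by computing the fundamental solution for real $A$ and expanding it near its singularities. For $A\le3$, the \emph{Duhamel} integral is then estimated over six regions in two configurations. Three weights are used, and the iteration is run in nine cases. For $A\ge3$, the kernel bounds are combined with a series of estimates from \cite{LS}.

We use neither that kernel analysis nor those estimates. For $A\le3$ we write the solution as an average over an interval of the time axis. The pointwise estimate then comes down to one-dimensional integrals. A single weight, the second iterate of a scalar integral equation, gives the single condition \eqref{eq:crit}, from which all of \eqref{eq:table} can be read. For $A\ge3$ we show by duality that the function $N(t)=\|r^{\frac{n+1}{2p}}U(t)\|_{L^p_r}^p$ satisfies, when $p\ge p_m$,
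\[
N(t)\le\varepsilon^pN_0(t)+C\int_0^t(t-s)^{-\beta}N(s)^p\dd s,
\]
where $N_0$ depends only on the data. The \emph{Strauss} exponent is the value of $p$ for which $\beta p=1$.

Several ingredients are borrowed. The reduction to \eqref{eq:u} and the division at $A=3$ follow \cite{DFW}. The averaging formula is Poisson's classical formula for the Euler--Poisson--Darboux equation; see \cite{SS} for such transmutations. Weighted $L^\infty$ norms go back to John \cite{John}. Duality against the maximal function is the method of Lindblad and Sogge \cite{LS} for radial waves, and the norms in Theorem \ref{th:2} come from their work. Related maximal estimates in fractional dimension, proved through kernel bounds, are in \cite{CNR}. Lemma \ref{le:guy} is a case of Guy's transplantation theorem \cite{Guy}. We include its known short proof by the Mellin transform (cf.\ \cite{Rooney}). Transplantation was applied to the inverse-square potential in \cite{PST,BPST}.

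Section \ref{se:2} treats the linear equation. Theorem \ref{th:1} is proved in Section \ref{se:3} and Theorem \ref{th:2} in Section \ref{se:4}. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $\varepsilon$, of the time interval and of the variables, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

\section{Some preparations}\label{se:2}

We record the relations
\begin{equation}\label{eq:exp}
\gamma+ap=\beta+a+1,\qquad h_F=\beta+ap-a-1,\qquad h_S=2(\beta p-1),\qquad p_d=1/a .
\end{equation}
The conditions $p>p_m$, $p<p_{conf}$ and $p<p_M$ are equivalent to $\beta>0$, $\beta<1$ and $\gamma<a+1$, respectively.

\subsection{The definition of weak solution}
Consider the linear problem
\begin{equation}\label{eq:lin}
\partial_t^2u-\Delta_Au=F,\qquad u(0,r)=f(r),\quad \partial_tu(0,r)=g(r).
\end{equation}
We call $u$ a weak solution on $[0,T)$ if
\begin{equation}\label{eq:weak}
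\int_0^T\!\!\int_0^\infty\bigl(u\,(\partial_t^2-\Delta_A)\varphi-F\varphi\bigr)r^{2a}\dd r\dd t
=\int_0^\infty\bigl(g\varphi-f\partial_t\varphi\bigr)\big|_{t=0}\,r^{2a}\dd r
\end{equation}
for every $\varphi\in C_0^\infty((-\infty,T)\times\R)$ that is even in $r$. This identity is preserved when $r^{2a}u$, $r^{2a}F$, $r^{2a}f$ and $r^{2a}g$ converge in $L^1$ on bounded sets.

It suffices to solve \eqref{eq:weak} with
\begin{equation}\label{eq:data}
f=\varepsilon r^{\frac{n-A}2}U_0,\qquad g=\varepsilon r^{\frac{n-A}2}U_1,\qquad F=r^{-\gamma}|u|^p .
\end{equation}
Indeed, for $\varphi$ as in Definition \ref{def:weak},
\[
(\Delta-Vr^{-2})\bigl(r^{\frac{A-n}2}\varphi\bigr)=r^{\frac{A-n}2}\Bigl(\Delta\varphi+\frac{A-n}r\partial_r\varphi\Bigr).
\]
In polar coordinates, Definition \ref{def:weak} is therefore \eqref{eq:weak} for the spherical mean of $\varphi$, which is smooth and even in $r$. The integrals converge absolutely if also $r^{2a-1}u$ is integrable on bounded sets. This will be so in both theorems: either $u$ is locally bounded, or $a\ge1$ and $r^au\in L^\infty_tL^q_r$ for some $q>1$.

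\subsection{The formula of classical solution}
We speak of \emph{test data} when $f,g\in C_0^\infty(\R_+)$ and $F\in C_0^\infty(\R_+^2)$. A \emph{classical solution} is a smooth solution that is even in $r$. Integration by parts shows that it is a weak solution. Where $F=0$ it satisfies
\[
\partial_t\bigl(r^{2a}(u_t^2+u_r^2)\bigr)=2\partial_r(r^{2a}u_tu_r),
\]
and the flux vanishes at $r=0$. Integrating over a backward cone gives finite speed of propagation:
\begin{equation}\label{eq:fs}
\begin{gathered}
u(t,r)=0\quad\text{if $f,g$ vanish near $[r-t,\infty)$}\\
\text{and $F(s,\rho)=0$ for $\rho>r-t+s$.}
\end{gathered}
\end{equation}

Let $\mu$ be the probability measure $C(1-\lambda^2)^{a-1}\dd\lambda$ on $(-1,1)$, and put
\[
Ph(t,r):=\int h(t+r\lambda)\dd\mu(\lambda).
\]
If $h$ is smooth, then $u=Ph$ is a classical solution of the homogeneous equation. Indeed, one integration by parts gives
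\[
u_{tt}-u_{rr}=\int h''(t+r\lambda)(1-\lambda^2)\dd\mu=\frac{2a}r\int h'(t+r\lambda)\,\lambda\dd\mu=\frac{2a}ru_r .
\]
For $a\le1$, the function $h$ is obtained from the data by a second average. Let $\nu$ be the probability measure $C\sigma^{2a}(1-\sigma^2)^{-a}\dd\sigma$ on $(0,1)$ if $a<1$, and the unit mass at $\sigma=1$ if $a=1$. Put
\[
Qg(\tau):=\int g(|\tau|\sigma)\dd\nu(\sigma),\qquad\tau\in\R .
\]

\begin{lemma}\label{le:rep}
Let $\frac12\le a\le1$ and $\gamma<2$, and suppose that $f$, $rf'$, $rg$ and $r^\gamma F$ are bounded on bounded sets. Define
\[
u_f:=P[Q(f+rf')],\quad u_g:=P[\tau Qg],\quad u_F(t,r):=\int_0^tP\bigl[\tau QF(s,\cdot)\bigr](t-s,r)\dd s .
\]
Then $u=u_f+u_g+u_F$ is a weak solution of \eqref{eq:lin} that is bounded on bounded sets and satisfies \eqref{eq:fs}.
\end{lemma}

\begin{proof}
First take test data. The function $Q(f+rf')=\partial_\tau(\tau Qf)$ is smooth and even, and $\tau Qg$ is smooth and odd. We have $\partial_tPh=P[h']$, and $Ph(0,r)=0$ for odd $h$. So the initial conditions for both $u_f$ and $u_g$ follow from the identity
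\[
P[Q(f+rf')](0,r)=f(r).
\]
Let $(x)_i=\Gamma(x+i)/\Gamma(x)$. Beta integrals give
\[
\int\lambda^{2i}\dd\mu=\frac{(1/2)_i}{(a+1/2)_i},\qquad\int\sigma^{2i}\dd\nu=\frac{(a+1/2)_i}{(3/2)_i}.
\]
The product is $1/(2i+1)$, which proves the identity for $f=r^{2i}$. It extends to test functions by $C^1$ approximation with even polynomials on bounded intervals. By \emph{Duhamel}'s principle, $u$ is a classical solution.

For general data, note that $\sigma^{-1}$ and $\sigma^{-\gamma}$ are $\nu$-integrable, since $\gamma<2\le2a+1$. Hence on bounded sets
\[
|Q(f+rf')|+|\tau Qg|\lesssim1,\qquad|\tau QF(s,\cdot)|\lesssim|\tau|^{1-\gamma},
\]
and $|\tau|^{1-\gamma}$ is locally integrable. So the integrals converge absolutely and are bounded on bounded sets. Cutting off and mollifying, choose test data that obey the same bounds up to a constant and converge almost everywhere, together with $f'$. They can be chosen to keep the support condition in \eqref{eq:fs}. For $r>0$, the image of $\mu\times\nu$ under $(\lambda,\sigma)\mapsto|t+r\lambda|\sigma$ is absolutely continuous. By dominated convergence the solutions converge pointwise and locally boundedly, so \eqref{eq:weak} and \eqref{eq:fs} pass to the limit.
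\end{proof}

\section{Long-time existence for $A\in[2,3]$}\label{se:3}

In this section $\frac12\le a\le1$, $\beta>0$ and $\gamma<a+1$. The data will vanish for $r>1$ and the source for $r>t+1$. By \eqref{eq:fs} we may restrict attention to $r\le t+1$, where
\[
\xi:=t+r+3\ \ge\ \eta:=t-r+3\ \ge\ 2 .
\]
On the time axis we use the variable $x:=\tau+3$. Thus $Ph(t,r)$ is an average of $h(\tau)$ over $\eta\le x\le\xi$.

\subsection{Estimate for homogeneous solution}

\begin{lemma}\label{le:P}
Let $0\le\theta<a$. If $|h(\tau)|\le x^{-2a}(x/\eta)^\theta$ for $\eta\le x\le\xi$, then $|Ph(t,r)|\lesssim(\xi\eta)^{-a}$.
\end{lemma}

\begin{proof}
For $x\ge\xi/2$ we have $|h|\lesssim\xi^{-2a}(\xi/\eta)^a=(\xi\eta)^{-a}$, and $\mu$ has mass one. For $\eta\le x<\xi/2$, the measure $\mu$ in the variable $x$ is
\[
C(\xi-\eta)^{1-2a}(\xi-x)^{a-1}(x-\eta)^{a-1}\dd x\approx\xi^{-a}(x-\eta)^{a-1}\dd x .
\]
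This range contributes at most a constant times
\[
\xi^{-a}\eta^{-\theta}\int_\eta^\infty x^{\theta-2a}(x-\eta)^{a-1}\dd x=C(\xi\eta)^{-a}.\qedhere
\]
\end{proof}

Let $f,g$ be as in \eqref{eq:data}. They vanish for $r>1$, and $|f|+r|f'|+r|g|\lesssim\varepsilon$. Therefore
\[
|Q(f+rf')|+|\tau Qg|\lesssim\varepsilon\int_{\sigma|\tau|\le1}\sigma^{-1}\dd\nu(\sigma)\lesssim\varepsilon(1+|\tau|)^{-2a}.
\]
Lemma \ref{le:P} with $\theta=0$ gives
\begin{equation}\label{eq:hom}
|u_f+u_g|\lesssim\varepsilon(\xi\eta)^{-a}.
\end{equation}

\subsection{Estimate for non-homogeneous solution}
For a positive function $m$ on $[1,\infty)$, define
\[
Km(x):=\int_1^xy^{a-\beta-1}\int_1^yz^{-ap}m(z)^p\dd z\dd y .
\]

\begin{lemma}\label{le:inh}
Let $m>0$ be nondecreasing, with $m(2x)\le Dm(x)$. If $F=0$ for $r>t+1$ and $|F|\le r^{-\gamma}\bigl((\xi\eta)^{-a}m(\eta)\bigr)^p$ elsewhere, then
\[
|u_F|\lesssim(\xi\eta)^{-a}Km(\eta).
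\]
The implicit constant depends on $m$ only through $D$.
\end{lemma}

\begin{proof}
Write $e(z)=z^{-ap}m(z)^p$ and $E(y)=\int_1^ye$. The values of $e$ at comparable points are comparable. For $y\ge2$ it follows that $ye(y)\lesssim E(3y/4)$, and then that $E(y)\lesssim E(3y/4)$. In particular,
\begin{equation}\label{eq:doub}
ye(y)\lesssim E(y),\qquad y^{a-\beta}E(y)\lesssim Km(y)\qquad(y\ge2).
\end{equation}

Fix $(t,r)$. By \eqref{eq:fs} we may set $F(s,\rho)=0$ for $s-\rho\ge t-r$, and also for $s>t$. Then
\[
u_F(t,r)=Ph(t,r),\qquad h(\tau):=\int_0^t(\tau-s)\,Q[F(s,\cdot)](\tau-s)\dd s .
\]
Only $\tau\ge t-r$ matters. For such $\tau$, a time $s\ge\tau$ contributes nothing, because it involves only $\rho\le s-\tau$, where $F$ vanishes.

Use the coordinates $y=s+\rho+3$ and $z=s-\rho+3$. On the support of $F$ we have $2\le z\le y_*:=\min(y,\eta)$. By \eqref{eq:exp},
\[
\rho^a|F|\lesssim y^{-\beta-1}(1-z/y)^{a-\gamma}e(z).
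\]
Integrate in $z$. For $z\le y/2$ the middle factor is bounded. The range $z>y/2$ occurs only if $y_*\approx y$, and it contributes at most $Cy^{-\beta-1}y_*e(y_*)$, because $a-\gamma>-1$. By \eqref{eq:doub},
\begin{equation}\label{eq:slice}
\int\rho^a|F|\dd z\lesssim y^{-a}b(y),\qquad b(y):=y^{a-\beta-1}E(y_*).
\end{equation}

We claim that
\begin{equation}\label{eq:axis}
|h(\tau)|\lesssim x^{-2a}\Bigl(\int_2^xb(y)\dd y+xb(x)\Bigr).
\end{equation}
If $a=1$, then $h(\tau)$ is the integral of $\rho F$ along $y=x$, and \eqref{eq:slice} applies directly. If $a<1$, the substitution $\rho=(\tau-s)\sigma$ gives
\[
|h(\tau)|\lesssim\iint_{z<y<x}\frac{\rho^{2a}|F|}{(x-y)^a(x-z)^a}\dd z\dd y\lesssim x^{-a}\int_2^x\frac{b(y)}{(x-y)^a}\dd y .
\]
Here we used \eqref{eq:slice} and $\rho/(x-z)\le(y-z)/(x-z)\le y/x$. Splitting at $y=x/2$ gives \eqref{eq:axis}, since $b(y)\lesssim b(x)$ for $x/2\le y\le x$.

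As $\beta>0$, we can choose $\theta$ with $\max(0,a-\beta)<\theta<a$. For $x\ge\eta$, the bracket in \eqref{eq:axis} is at most
\[
Km(\eta)+E(\eta)\Bigl(\int_\eta^xy^{a-\beta-1}\dd y+x^{a-\beta}\Bigr)\lesssim Km(\eta)\,(x/\eta)^\theta,
\]
by \eqref{eq:doub}. Lemma \ref{le:P} completes the proof.
\end{proof}

\subsection{Long-time existence}
Put
\[
J:=1+K1,\qquad\Lambda(x):=\frac{\int_1^xz^{-ap}J(z)^p\dd z}{\int_1^xz^{-ap}\dd z}.
\]
The function $J$ is increasing, and hence so is the average $\Lambda$. By \eqref{eq:exp}, for $x\ge2$,
\begin{equation}\label{eq:J}
J'(x)\approx\begin{cases}x^{-h_F-1},&p<p_d,\\ x^{-h_F-1}\ln x,&p=p_d,\\ x^{a-\beta-1},&p>p_d.\end{cases}
\end{equation}
So $J(x)$ is comparable to a power of $x$ times a power of $\ln2x$. In particular $J(2x)\le DJ(x)$ for some $D\ge1$.

\Part{1}{The fixed point}
We show that a solution exists on $[0,T)$, where $T\le\infty$, as soon as
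\begin{equation}\label{eq:crit}
\varepsilon^{p(p-1)}\Lambda(T+3)\le c_0
\end{equation}
with $c_0>0$ small. Let $C_0$ exceed the constants in \eqref{eq:hom} and in Lemma \ref{le:inh} for this $D$. Set
\[
M:=2^{p+2}pC_0,\qquad\varepsilon_1:=M\varepsilon,\qquad m:=\varepsilon_1+M\varepsilon_1^pJ .
\]
Then $m$ is increasing and $m(2x)\le Dm(x)$. Take $c_0=M^{-p^2}$, so that \eqref{eq:crit} says $M^p\varepsilon_1^{p(p-1)}\Lambda(T+3)\le1$. For $y<T+3$ this gives
\[
\int_1^yz^{-ap}m^p\dd z\le2^p\varepsilon_1^p\int_1^yz^{-ap}\bigl(1+M^p\varepsilon_1^{p(p-1)}J^p\bigr)\dd z\le2^{p+1}\varepsilon_1^p\int_1^yz^{-ap}\dd z .
\]
Hence $Km\le2^{p+1}\varepsilon_1^pJ\le m/(2pC_0)$ on $[1,T+3)$.

Consider the Banach space of measurable functions on $[0,T)\times\R_+$ that vanish for $r>t+1$, with the norm $\|u\|=\|(\xi\eta)^am(\eta)^{-1}u\|_{L^\infty}$. Let $\mathcal Tu=u_f+u_g+u_F$ with $F=r^{-\gamma}|u|^p$. By \eqref{eq:hom}, $\|\mathcal T0\|\le C_0/M\le\frac12$. Lemma \ref{le:inh} and the inequality
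\begin{equation}\label{eq:lip}
\bigl||u|^p-|v|^p\bigr|\le p\,|u-v|\max(|u|,|v|)^{p-1}
\end{equation}
give $\|\mathcal Tu-\mathcal Tv\|\le\frac12\|u-v\|$ on the unit ball. So $\mathcal T$ has a fixed point there. It is locally bounded, and it is a weak solution by Lemma \ref{le:rep}.

\Part{2}{The lifespan}
It remains to check \eqref{eq:crit} for the times in \eqref{eq:table}. Let $x\ge3$. Each list below refers to $p<p_c$, $p=p_c$ and $p>p_c$, in this order.

If $p\le p_d$, we use $\Lambda\le J^p$, so it is enough that $\varepsilon^{p-1}J(T+3)$ be small. By \eqref{eq:J},
\[
\begin{aligned}
J(x)&\lesssim\ x^{-h_F},&&\ln x,&&1&&\qquad\text{if }p<p_d,\\
J(x)&\lesssim\ x^{-h_F}\ln x,&&(\ln x)^2,&&1&&\qquad\text{if }p=p_d .
\end{aligned}
\]
This gives the first two rows.

If $p>p_d$, then $ap>1$ and the denominator of $\Lambda$ is comparable to $1$. When $\beta\ge a$ we have $p>p_S$ and $J(z)\lesssim\ln2z$, so $\Lambda$ is bounded. When $\beta<a$ we have $J(z)\lesssim z^{a-\beta}$, so
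\[
\Lambda(x)\lesssim\int_1^xz^{-\beta p}\dd z\lesssim\ x^{-h_S/2},\quad\ln x,\quad1 .
\]
This gives the third row and proves Theorem \ref{th:1}.

Finally, if $p=p_d<p_F$, the denominator of $\Lambda$ equals $\ln x$. Keeping it, we get $\Lambda(x)\lesssim x^{-ph_F}(\ln x)^{p-1}$, which proves Remark \ref{rem:log}.\qed

\section{Long-time existence for $A\in[3,\infty)$}\label{se:4}

Now $a\ge1$. We rewrite \eqref{eq:lin} in terms of
\[
w=r^au,\qquad w_0=r^af,\qquad w_1=r^ag,\qquad G=r^aF .
\]
For the nonlinear problem, \eqref{eq:exp} and \eqref{eq:data} give
\begin{equation}\label{eq:w}
w=r^{\frac{n-1}2}U,\qquad|w_0|+r|w_1|=\varepsilon W,\qquad rG=r^{-\beta}|w|^p .
\end{equation}
For functions on $\R_+$ or on $\R$ we write $\|\psi\|_{\theta,l}:=\||x|^\theta\psi\|_{L^l(\mathrm{d}x/|x|)}$. Note that $\|\psi\|_{1/l,l}=\|\psi\|_{L^l}$.

We use three textbook facts on $\R$, valid for $1<l<\infty$; see \cite{Stein} for the first and third and \cite{Muck} for the second.
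\begin{itemize}
\item (\emph{Mikhlin}) A Fourier multiplier with $|\chi(y)|+|y\chi'(y)|\lesssim1$ is bounded on $L^l$.
\item The \emph{Hardy--Littlewood} maximal operator $\mathcal M$ is bounded on $L^l(|x|^\alpha\mathrm{d}x)$ if $-1<\alpha<l-1$.
\item (\emph{Hardy--Littlewood--Sobolev}) If $0<b<1$, convolution with $|x|^{-b}$ maps $L^l$ to $L^{l_1}$, where $1/l_1=1/l-(1-b)>0$.
\end{itemize}

\subsection{Estimate for linear solution}
Let $j(x)=\sqrt x\,J_{a-1/2}(x)$, where $J_{a-1/2}$ is the Bessel function. This function is bounded on $\R_+$, solves $-j''+a(a-1)x^{-2}j=j$, and satisfies
\begin{gather}
j(x)=Cx^a\int e^{ix\lambda}\dd\mu(\lambda),\label{eq:poisson}\\
\int_0^\infty x^{z-1}j(x)\dd x=2^{z-\frac12}\frac{\Gamma(\frac{a+z}2)}{\Gamma(\frac{a+1-z}2)}\qquad(0<\operatorname{Re}z<1).\label{eq:weber}
\end{gather}
The last integral is improper. The \emph{Hankel} transform $\hat\psi(\zeta)=\int_0^\infty j(r\zeta)\psi(r)\dd r$ is its own inverse. For these facts see \cite[\S\S10.9, 10.22]{NIST}.

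Let $\psi\in C_0^\infty(\R_+)$. By \eqref{eq:poisson} and integration by parts with the differential equation, $\hat\psi$ is $\zeta^a$ times a Schwartz function. Define
\[
\psi^\sharp(x):=\int_0^\infty\sin(x\zeta)\hat\psi(\zeta)\dd\zeta,\qquad
S(t)\psi(r):=\int_0^\infty\frac{\sin t\zeta}\zeta\,j(r\zeta)\hat\psi(\zeta)\dd\zeta .
\]
The function $\psi^\sharp$ is smooth and odd on $\R$, and is $O(1/|x|)$ at infinity. By \eqref{eq:poisson}, $r^{-a}j(r\zeta)\sin t\zeta=C\zeta^aP[\sin\zeta\tau](t,r)$. Thus, for test data, a classical solution $u=r^{-a}w$ of \eqref{eq:lin} is given by
\begin{equation}\label{eq:duh}
w(t)=\partial_tS(t)w_0+S(t)w_1+\int_0^tS(t-s)G(s)\dd s .
\end{equation}

\begin{lemma}\label{le:guy}
If $0<\theta<1$ and $1<l<\infty$, then $\|\psi^\sharp\|_{\theta,l}\lesssim\|\psi\|_{\theta,l}$.
\end{lemma}

\begin{proof}
Let $\operatorname{Re}z=\theta$. Apply \eqref{eq:weber} to $j$ at the point $1-z$. Apply it also at the point $z$ with $a=1$, for which $j$ is $\sqrt{2/\pi}\,\sin x$. The partial integrals in \eqref{eq:weber} are bounded, so the order of integration may be exchanged. We obtain
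\[
\int_0^\infty\psi^\sharp(x)x^{z-1}\dd x=\chi(z)\int_0^\infty\psi(r)r^{z-1}\dd r,\qquad
\chi(z)=\sqrt{\frac\pi2}\;\frac{\Gamma(\frac{1+z}2)}{\Gamma(\frac{a+z}2)}\cdot\frac{\Gamma(\frac{a+1-z}2)}{\Gamma(\frac{2-z}2)} .
\]
Thus, in the variable $\ln r$, the map $r^\theta\psi\mapsto r^\theta\psi^\sharp$ is the Fourier multiplier $\chi(\theta+iy)$, which is smooth in $y$. By Stirling's formula, the two quotients are $O(|z|^{\frac{1-a}2})$ and $O(|z|^{\frac{a-1}2})$ for large $z$ with $|\operatorname{Im}z|\ge|\operatorname{Re}z|$. So $\chi$ is bounded there, and Cauchy's estimate gives $|y\chi'(\theta+iy)|\lesssim1$. Mikhlin's theorem applies.
\end{proof}

For $\sigma>1$, write $\mathcal M_\sigma\psi=(\mathcal M|\psi|^\sigma)^{1/\sigma}$.

\begin{lemma}\label{le:max}
There is an even function $k$, belonging to $L^l(\R)$ for all $1\le l<\infty$, such that
\begin{equation}\label{eq:k}
S(t)\psi(\rho)=\rho\int_\R k(\lambda)\psi^\sharp(t-\rho\lambda)\dd\lambda .
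\end{equation}
Moreover, $|S(t)\psi(\rho)|\lesssim\rho\,\mathcal M_\sigma\psi^\sharp(t)$ for every $\sigma>1$.
\end{lemma}

\begin{proof}
Let $k$ have the Fourier transform $j(|\zeta|)/|\zeta|$. Since $a\ge1$, this is $O((1+|\zeta|)^{-1})$. By the Hausdorff--Young inequality, $k\in L^l$ for $2\le l<\infty$.

By \eqref{eq:poisson}, $k$ is a multiple of the convolution of $\mu$ with the inverse Fourier transform of $|\zeta|^{a-1}$. That distribution is even and homogeneous of degree $-a$, and for $a=1$ it is a point mass. So on $|\lambda|\ge2$ we have $|k(\lambda)|\lesssim|\lambda|^{-a}$ if $a>1$, and $k=0$ if $a=1$. Hence $k\in L^1$.

Since $\int k(\lambda)\sin((t-\rho\lambda)\zeta)\dd\lambda=\sin(t\zeta)\,j(\rho\zeta)/(\rho\zeta)$, we get \eqref{eq:k}. By H\"older's inequality, the part $|\lambda|\le2$ of the integral in \eqref{eq:k} is $O(\mathcal M_\sigma\psi^\sharp(t))$. For $a>1$ and $i\ge1$, the part $2^i\le|\lambda|\le2^{i+1}$ is $O(2^{i(1-a)}\mathcal M_\sigma\psi^\sharp(t))$, and these bounds are summable.
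\end{proof}

The next lemma contains all the linear estimates that we need.

\begin{lemma}\label{le:main}
Put $d:=|w_0|+r|w_1|$ and $N(s):=\|rG(s)\|_{L^1_r}$. Suppose that $d\in L^q_r$ and $N\in L^q(0,T)$ for some $1<q<\infty$. Then \eqref{eq:lin} has a weak solution $u=r^{-a}w$ that depends linearly on $(w_0,w_1,G)$, and there is a function $h$ on $\R$ that depends only on $(w_0,w_1)$, with the following properties. For all $1<l<\infty$, $0<\theta<1$ and $0\le b<1$,
\begin{gather}
\|h\|_{\theta,l}\lesssim\|d\|_{\theta,l},\label{eq:h}\\
\int_0^\infty r^{-b}|w(t,r)|^l\dd r\lesssim\int_\R\frac{|h(x)|^l}{|t-x|^b}\dd x+\int_0^t\frac{N(s)^l}{(t-s)^b}\dd s .\label{eq:main}
\end{gather}
If $d=0$ for $r>1$ and $G=0$ for $r>t+1$, then $w=0$ for $r>t+1$.
\end{lemma}

\begin{proof}
First take test data, and let $w$ be given by \eqref{eq:duh}. Set
\[
h(x):=-\frac1\pi w_0^\sharp(x)+\int_0^\infty k(x/\rho)w_1(\rho)\dd\rho .
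\]
The second term equals $\int_0^\infty k(\lambda)\,(rw_1)(|x|/\lambda)\,\mathrm{d}\lambda/\lambda$. Lemma \ref{le:max} and H\"older's inequality show that $\int_0^\infty|k(\lambda)|\lambda^{\theta-1}\dd\lambda<\infty$. So \eqref{eq:h} follows from Lemma \ref{le:guy} and Minkowski's inequality.

Let $\psi\in C_0^\infty(\R_+)$. Plancherel's theorem for the sine transform gives
\[
\int_0^\infty\psi\,\partial_tS(t)w_0\dd r=\int_0^\infty\cos(t\zeta)\,\hat w_0\hat\psi\dd\zeta=-\frac1\pi\int_\R w_0^\sharp(x)\psi^\sharp(t-x)\dd x .
\]
The operator $S(t)$ is symmetric. Using \eqref{eq:k} for the term with $w_1$, we find
\begin{equation}\label{eq:dual}
\int_0^\infty w(t)\psi\dd r=\int_\R h(x)\psi^\sharp(t-x)\dd x+\int_0^t\!\!\int_0^\infty G(s,\rho)\,S(t-s)\psi(\rho)\dd\rho\dd s .
\end{equation}
Put $H=|h|+N\mathbf 1_{(0,t)}$. By Lemma \ref{le:max} and H\"older's inequality, the right side is bounded by a constant times
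\[
\int_\R H(x)\,\mathcal M_\sigma\psi^\sharp(t-x)\dd x\le\Bigl(\int_\R\frac{H(x)^l}{|t-x|^b}\dd x\Bigr)^{1/l}\bigl\||x|^{b/l}\mathcal M_\sigma\psi^\sharp\bigr\|_{L^{l'}} .
\]
Since $b<1$, the number $\theta_0=b/l+1/l'$ lies in $(0,1)$. Choose $1<\sigma<1/\theta_0$. The weighted maximal inequality in $L^{l'/\sigma}$ and Lemma \ref{le:guy} give
\[
\bigl\||x|^{b/l}\mathcal M_\sigma\psi^\sharp\bigr\|_{L^{l'}}\lesssim\|\psi^\sharp\|_{\theta_0,l'}\lesssim\|\psi\|_{\theta_0,l'}=\|r^{b/l}\psi\|_{L^{l'}_r}.
\]
Taking the supremum over $\psi$ proves \eqref{eq:main}.

The case $l=q$, $\theta=1/q$, $b=0$ reads
\begin{equation}\label{eq:Lq}
\|h\|_{L^q}\lesssim\|d\|_{L^q_r},\qquad\sup_t\|w(t)\|_{L^q_r}\lesssim\|d\|_{L^q_r}+\|N\|_{L^q(0,T)} .
\end{equation}
We use it to define $h$ and $w$ for general data by density. Since $a\ge1$, the weak formulation \eqref{eq:weak} passes to the limit. The support property follows from \eqref{eq:fs}. If $\|d\|_{\theta,l}<\infty$, we can approximate in this norm at the same time, which gives \eqref{eq:h}. The identity \eqref{eq:dual} also passes to the limit, because $\mathcal M_\sigma\psi^\sharp\in L^{q'}$ for $\sigma<q'$. The deduction of \eqref{eq:main} from \eqref{eq:dual} used no smoothness of the data, so it remains valid.
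\end{proof}

\subsection{Long-time existence for $1<p<p_{conf}$}
Here $\beta<1$. By \eqref{eq:w}, the quantity
\[
N[w](t):=\int_0^\infty r^{-\beta}|w(t,r)|^p\dd r=\|r^{\frac{n+1}{2p}}U(t)\|_{L^p_r}^p
\]
is exactly the norm $\|rG(t)\|_{L^1_r}$ of the nonlinear source. We measure it in a space $Y$ of functions on $(0,T)$, where $T\ge2$. The space and a constant $B$ are chosen as follows in the four cases of Theorem \ref{th:2}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
\text{(i)}&\beta\le0,&\omega=(1+t)^{-\beta},&B=T^{-h_S/2},\\
\text{(ii)}&0\le\beta<1/p,&\omega=t^{-\beta},&B=T^{-h_S/2},\\
\text{(iii)}&\beta=1/p,&\omega=t^{-\beta}\min(1,t)^\delta,\quad&B=\ln T,\\
\text{(iv)}&1/p<\beta<1,\quad&Y=L^q(\R_+),\ T=\infty,&B=1 .
\end{array}
\]
In (i)--(iii), $\|N\|_Y:=\|N/\omega\|_{L^\infty(0,T)}$. In (iii) we fix $0<\delta<\min(\beta,1-p/\tilde p)$. In these three cases $\int_0^T\omega^p\dd t\lesssim B$, so Lemma \ref{le:main} applies with $q=p$ to every source with $\|rG\|_{L^1_r}\in Y$. In (iv) it applies with the exponent $q=(p-1)/(1-\beta)>p$ of the theorem. In (i), all sources and solutions are required to vanish for $r>t+1$.

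\Part{1}{The linear bound}
We claim that the solution in Lemma \ref{le:main}, with $d=\varepsilon W$ and $N=\|rG\|_{L^1_r}$, satisfies
\begin{equation}\label{eq:Y}
\|N[w]\|_Y\lesssim\varepsilon^p+B\|N\|_Y^p .
\end{equation}
In case (i), the support condition gives $N[w](t)\le\omega(t)\|w(t)\|_{L^p_r}^p$, and \eqref{eq:Y} follows from \eqref{eq:Lq}. In the other cases we take $l=p$ and $b=\beta$ in \eqref{eq:main}:
\begin{equation}\label{eq:volt}
N[w](t)\lesssim\int_\R|t-x|^{-\beta}|h(x)|^p\dd x+\int_0^t(t-s)^{-\beta}N(s)^p\dd s .
\end{equation}
In case (iv) we have $p/q-1/q=1-\beta$. Convolution with $|t|^{-\beta}$ therefore maps $L^{q/p}$ to $L^q$, and \eqref{eq:Y} follows because $\|h\|_{L^q}\lesssim\varepsilon$.

In cases (ii) and (iii), splitting at $s=t/2$ gives
\[
\int_0^t(t-s)^{-\beta}\omega(s)^p\dd s\lesssim t^{-\beta}\int_0^t\omega(s)^p\dd s\lesssim B\,\omega(t),
\]
which controls the last term of \eqref{eq:volt}. For the first term, let $0\le\kappa\le\beta$, $\theta=(1-\kappa)/p$ and $l>p/(1-\beta)$. Outside $t/2<x<2t$ we have $|t-x|^{-\beta}\lesssim t^{\kappa-\beta}|x|^{-\kappa}$. On that interval we use H\"older's inequality with exponent $l/p$. Together with \eqref{eq:h}, this yields
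\begin{equation}\label{eq:free}
\int_\R|t-x|^{-\beta}|h(x)|^p\dd x\lesssim\varepsilon^pt^{\kappa-\beta}\bigl(\|W\|_{\theta,p}+\|W\|_{\theta,l}\bigr)^p .
\end{equation}
For $\kappa=0$ both norms are finite, since $r^{1/p}W$ is bounded and lies in $L^p(\mathrm{d}r/r)$. In case (iii) they are also finite for $\kappa=\delta$, since then $1/\tilde p<\theta<1/p$ and $W\lesssim\min(r^{-1/\tilde p},r^{-1/p})$. So the left side of \eqref{eq:free} is $O(\varepsilon^p\omega(t))$, and \eqref{eq:Y} is proved.

\Part{2}{The fixed point}
Let $X$ be the Banach space with norm $\|w\|_X=\|N[w]\|_Y^{1/p}$, including the support condition in case (i). Let $\mathcal Tw$ be the solution in Lemma \ref{le:main} with the given data and with $rG=r^{-\beta}|w|^p$. By \eqref{eq:lip} and H\"older's inequality,
\[
\bigl\|r^{-\beta}(|w|^p-|v|^p)\bigr\|_{L^1_r}\le p\,N[w-v]^{1/p}\bigl(N[w]+N[v]\bigr)^{1/p'} .
\]
Apply \eqref{eq:Y} once with zero source and once with zero data. This gives
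\[
\|\mathcal T0\|_X\le C_1\varepsilon,\qquad
\|\mathcal Tw-\mathcal Tv\|_X\lesssim B^{1/p}\bigl(\|w\|_X+\|v\|_X\bigr)^{p-1}\|w-v\|_X .
\]
Hence $\mathcal T$ is a contraction of the ball of radius $2C_1\varepsilon$ whenever $\varepsilon^{p(p-1)}B$ is small enough. This holds for the times $T=T_*$ in the third row of \eqref{eq:table}, if $c$ and $\varepsilon$ are small.

The fixed point is a weak solution, and $N[w]\in Y$ gives the stated bounds for $r^{\frac{n+1}{2p}}U$. In case (iii), note that $\beta/p=1/p^2$ and $\omega\in L^p(0,1)$. The remaining bound in case (iv) is \eqref{eq:Lq}. This proves Theorem \ref{th:2}.\qed

\end{document}
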